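\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\eins}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Counting the bound states of a pair of particles]{Counting the bound states of a pair of particles on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we count the discrete eigenvalues of two interacting particles on the Neumann half-line. Egger, Kerner and Pankrashkin showed that their number is positive and finite. We prove that it equals one for every attractive potential, and that there is exactly one bosonic bound state for every binding potential with a convex repulsive core and an attractive tail, such as the Lennard-Jones potential. For attractive potentials and unequal masses, the number is comparable to the square root of the mass ratio, with absolute constants. For general potentials we give an upper bound, whose order is attained by single wells with arbitrarily many bound states.
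\end{abstract}
\maketitle

\section{Introduction}

In this paper we ask how many bound states two interacting particles can form at the end of the half-line $\rz_+:=(0,\infty)$. The system is described by the operator
\begin{equation}\label{ham}
H=-\frac{\partial^2}{\partial x_1^2}-\frac{\partial^2}{\partial x_2^2}+v\left(\frac{|x_1-x_2|}{\sqrt2}\right)
\end{equation}
in $L^2(\rz_+^2)$ with Neumann boundary conditions. Informally, our main result says that an attractive force always produces exactly one such state, whatever its strength, range and profile.

Egger, Kerner and Pankrashkin \cite{EKP} proved for a large class of potentials that the discrete spectrum of $H$ is non-empty and finite, extending a result of Kerner and M\"uhlenbruch \cite{KM} on hard-wall potentials. Roos and Seiringer \cite{RS} obtained the same conclusions for unequal masses and in higher dimensions. These theorems do not estimate the number of eigenvalues. For the hard-wall potential, Kerner \cite{K} showed that there is exactly one, by a comparison with a cross-shaped waveguide and a separation of variables. We are not aware of an earlier count for a general class of potentials.

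We first fix the notation. All functions are real-valued. For a semi-bounded self-adjoint operator $A$, we write $A[\cdot,\cdot]$ for its form, $\cD[A]$ for the form domain, and $N(A,\lambda)$ for the dimension of its spectral subspace for $(-\infty,\lambda)$. The \emph{index} of a quadratic form is the maximal dimension of a subspace on which it is negative definite. Thus $N(A,\lambda)$ is the index of the form of $A-\lambda$. The index is subadditive, and it is at most $n$ if the form is non-negative under $n$ linear conditions.

Let $h$ be the operator in $L^2(\rz_+)$ with the form
\[
h[\varphi,\varphi]=\int_{\rz_+}\big((\varphi')^2+v\varphi^2\big)\,\ud x,
\]
defined on those $\varphi\in H^1(\rz_+)$ for which the integral is finite. Let $h_0$ be the operator obtained by also requiring $\varphi(0)=0$. The operator $H$ is defined in the same way, on the functions in $H^1(\rz_+^2)$ of finite potential energy. We put
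\[
\varepsilon_0:=\inf\sigma(h),\qquad \varepsilon_*:=\inf\sigma(h_0),\qquad v_\infty:=\liminf_{x\to\infty}v(x).
\]
The assumptions of \cite{EKP}, which are in force throughout, are:
\begin{enumerate}
\item[(A)] $v\in L^1_{\mathrm{loc}}(\rz_+)$, and $v$ is bounded from below;
\item[(B)] $\varepsilon_0$ is an isolated eigenvalue of $h$;
\item[(C)] $\varepsilon_0<v_\infty$.
\end{enumerate}
Here (B) follows from (A) and (C), because $\inf\sigma_{\mathrm{ess}}(h)\ge v_\infty$. The main theorem of \cite{EKP} states that
\[
\sigma_{\mathrm{ess}}(H)=[\varepsilon_0,\infty),\qquad 1\le N(H,\varepsilon_0)<\infty .
\]
Let $H_+$ and $H_-$ be the parts of $H$ on symmetric and antisymmetric functions, which describe bosons and fermions. By \cite[Section~2.1]{EKP}, the essential spectrum of $H_+$ is $[\varepsilon_0,\infty)$, and that of $H_-$ is $[\varepsilon_*,\infty)$ if $\varepsilon_*<v_\infty$.

Our exact count holds under the following condition on the shape of $v$:
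\begin{enumerate}
\item[(D)] for some $r\ge0$, the potential $v$ is convex and non-increasing on $(0,r]$ and non-decreasing on $[r,\infty)\cap\rz_+$.
\end{enumerate}
It covers the following standard cases:
\begin{itemize}
\item[(a)] \emph{attractive}, i.e.\ non-decreasing, potentials, for which (A)--(C) just mean that $v$ is bounded from below and not constant;
\item[(b)] all convex potentials satisfying (C);
\item[(c)] the Lennard-Jones potentials $c_1x^{-12}-c_2x^{-6}$ and the Morse potentials $c_1e^{-2kx}-c_2e^{-kx}$, with $c_1,c_2,k>0$.
\end{itemize}

\begin{theorem}\label{thm1}
Let $v$ satisfy \textup{(A)--(D)}.
\begin{enumerate}
\item[(i)] The spectrum of $H_+$ below $\varepsilon_0$ consists of one simple eigenvalue, and $\varepsilon_0$ is not an eigenvalue of $H_+$. If $\varepsilon_*<v_\infty$, the same holds for $H_-$ and $\varepsilon_*$.
\item[(ii)] One has $N(H,\varepsilon_0)\le2$. If $v$ is attractive, the discrete spectrum of $H$ consists of one simple eigenvalue. If $v\notin L^1(0,1)$, as in the Lennard-Jones case, it consists of one double eigenvalue.
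\end{enumerate}
\end{theorem}

The method also applies to particles with mass ratio $\mu\ge1$. Keeping the reduced mass fixed, so that $h$ does not change, one obtains the operator
\[
H_\mu=-\frac{2}{1+\mu}\,\frac{\partial^2}{\partial x_1^2}-\frac{2\mu}{1+\mu}\,\frac{\partial^2}{\partial x_2^2}+v\left(\frac{|x_1-x_2|}{\sqrt2}\right),\qquad \cD[H_\mu]=\cD[H].
\]

\begin{theorem}\label{thm2}
Let $v$ satisfy \textup{(A)--(D)} and let $\mu\ge1$. Then
\[
\sigma_{\mathrm{ess}}(H_\mu)=[\varepsilon_0,\infty),\qquad 1\le N(H_\mu,\varepsilon_0)<\sqrt\mu+2 .
\]
If $v$ is attractive, then $N(H_\mu,\varepsilon_0)=1$ for $\mu\le\frac43$, and $N(H_\mu,\varepsilon_0)\ge\lfloor\sqrt\mu/6\rfloor$ for all $\mu$.
\end{theorem}

Thus $\sqrt\mu$ is the exact order of growth, uniformly over all attractive potentials. We do not claim that the numerical constants are optimal.

One might expect Theorem~\ref{thm1} to hold for every single-well potential. This is false. Our last result bounds the number of eigenvalues in the whole class of \cite{EKP}, and shows that neither the convexity of the core nor the monotonicity of the tail can be dropped from (D).

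\begin{theorem}\label{thm3}
\textup{(i)} Let $v$ satisfy \textup{(A)--(C)}. Let $R>0$ and let $\ell:[0,R]\to(0,\infty)$ be a $1$-Lipschitz function such that
\[
v\ge\varepsilon_0-\ell^{-2}\ \text{ on }(0,R),\qquad v\ge\varepsilon_0+\ell(R)^{-2}\ \text{ on }(R,\infty).
\]
Then, with an absolute constant $C$,
\begin{equation}\label{general}
N(H,\varepsilon_0)\le C\Big(1+\int_0^R\frac{\ud x}{\ell(x)}\Big).
\end{equation}

\textup{(ii)} There are two families $v_L$ and $\widetilde v_L$ of bounded potentials satisfying \textup{(A)--(C)} for which both sides of \eqref{general}, with suitable $R$ and $\ell$, are of exact order $\log L$ as $L\to\infty$. Each $v_L$ is non-increasing on $(0,L]$ and non-decreasing on $[L,\infty)$. Each $\widetilde v_L$ is non-decreasing on $(0,1]$, and convex and decreasing on $[1,\infty)$.
\end{theorem}

Admissible $R$ and $\ell$ always exist. Indeed, by (A) and (C) there are $R_0>0$ and $0<k\le K$ with $v\ge\varepsilon_0-K^2$ on $\rz_+$ and $v\ge\varepsilon_0+k^2$ on $(R_0,\infty)$. The choice $\ell(x)=K^{-1}+(x-R_0)_+$ and $R=R_0+k^{-1}-K^{-1}$ gives
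\begin{equation}\label{general2}
N(H,\varepsilon_0)\le C\big(1+KR_0+\log(K/k)\big).
\end{equation}

The central step of the paper is the upper bound in Theorem~\ref{thm1}. After division by the ground state of $h$ it becomes a weighted trace inequality, which we prove by pairing the gradient with an explicit divergence-free field. This kind of duality goes back to Thomson's principle, and stream functions have been used for Steklov and sloshing problems, e.g., in \cite{HP,KKM}. The new ingredients are the choice of the field and two monotonicity properties of the ground state. Together they reduce the problem, for all potentials satisfying (D) at once, to Legendre's equation. Our existence argument is a variant of the one in \cite{EKP}, which in turn builds on \cite{LP}. The proof of \eqref{general} adapts the localization scheme of \cite{EKP,MT} to a variable length scale. The examples rely on approximate scale invariance, as in the Efimov effect (see \cite{O} for a model on the half-line), and the first one was suggested by the failure of Hardy's inequality with constant $\frac14$ in wide sectors \cite{D}. The one-dimensional facts that we need are proved in Appendix~\ref{app}.

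\section{Proof of Theorem~\ref{thm1}}

\subsection{Reduction to a sector}
Let $\Omega_0:=\{(x,y):0<x<y\}$. For $\mu>0$, let $Q_+^\mu$ be the operator in $L^2(\Omega_0)$ with the form
\[
Q_+^\mu[u,u]=\iint_{\Omega_0}\big(u_x^2+\mu^{-1}u_y^2+v(x)u^2\big)\,\ud x\,\ud y,
\]
defined on those $u\in H^1(\Omega_0)$ for which the integral is finite. Let $Q^\mu_-$ be given by the restriction of this form to the functions vanishing on the side $x=0$. In the coordinates $x=(x_1-x_2)/\sqrt2$ and $y=(x_1+x_2)/\sqrt2$, the exchange of the particles becomes $x\mapsto-x$. Hence $H_\pm$ is unitarily equivalent to $Q^1_\pm$.

We treat both signs together. The pair $(Q^\mu,\varepsilon)$ stands for $(Q_+^\mu,\varepsilon_0)$ or, provided $\varepsilon_*<v_\infty$, for $(Q_-^\mu,\varepsilon_*)$. Accordingly, $\psi$ denotes a positive ground state of $h$ or of $h_0$, and
\[
q:=v-\varepsilon,\qquad F(y):=\int_0^y\psi(x)^2\,\ud x .
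\]
The following assertion is proved in the next three subsections.

\begin{prop}\label{prop-sector}
Assume \textup{(A)--(D)}. If $n\ge1$ is an integer and $0<\mu\le n(n+1)-\frac12$, then $1\le N(Q^\mu,\varepsilon)\le n$.
\end{prop}

Let us deduce Theorem~\ref{thm1}. The proposition gives $N(Q^1,\varepsilon)=N(Q^{3/2},\varepsilon)=1$. If $u\ne0$ lies in the spectral subspace of $Q^1$ for $(-\infty,\varepsilon]$, then
\[
Q^{3/2}[u,u]-\varepsilon\|u\|^2\le-\tfrac13\|u_y\|^2<0 .
\]
So this subspace is one-dimensional, which proves (i).

Since $\cD[Q^1_-]\subset\cD[Q^1_+]$, one has, even without (D),
\begin{equation}\label{twice}
N(Q^1_+,\varepsilon_0)\le N(H,\varepsilon_0)\le2N(Q^1_+,\varepsilon_0).
\end{equation}
If $v$ is attractive, then Proposition~\ref{prop-odd}, applied to $u(\cdot,y)$ for almost every $y$, gives
\begin{equation}\label{odd}
N(Q_-^\mu,\varepsilon_0)=0\quad\text{for all }\mu>0 .
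\end{equation}
If $v\notin L^1(0,1)$, then finite potential energy forces $u(0,y)=0$ for almost every $y$, so that $Q^1_-=Q^1_+$. This proves (ii).

\begin{remark}
The upper bounds pass to two singular limits, because negative definiteness on a fixed finite-dimensional space is stable and the thresholds converge. With $v=j\eins_{(d,\infty)}$ and $j\to\infty$ one recovers the uniqueness result of \cite{K}. With $v=-j\eins_{(0,1/j)}$ one arrives at a contact interaction, for which $Q^\mu_+$ is the sloping beach operator with angle $\beta=\arctan\mu^{-1/2}$. This operator has exactly $\lceil\frac{\pi}{4\beta}-\frac12\rceil$ discrete eigenvalues, see \cite[Section~2.1]{P}. Hence the range $\mu\le\frac32$ for $n=1$ cannot be extended beyond $\mu\le3$, and for large $\mu$ Proposition~\ref{prop-sector} is asymptotically within a factor $4/\pi$ of the best possible bound.
\end{remark}

\subsection{Existence of an eigenvalue}\label{sec-exist}
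Let $u(x,y)=\psi(x)f(y)$, where $f$ is Lipschitz with bounded support. By Proposition~\ref{prop-gs},
\begin{equation}\label{product}
Q^\mu[u,u]-\varepsilon\|u\|^2=\int_0^\infty\big(\mu^{-1}F\,(f')^2+\psi\psi'f^2\big)\,\ud y .
\end{equation}
An integration by parts shows that $\int\psi\psi'f^2\le-\int\psi^2ff'$. Fix $a>0$, and let $0<\delta<1$ and $M>a$. Take $f(0)=1-\delta$, $f=1$ on $[a,M]$ and $f=0$ on $[2M,\infty)$, and interpolate linearly. As $F$ is bounded, \eqref{product} is at most
\[
-\frac{\delta(1-\delta)}{a}\,F(a)+O(\delta^2)+O(1/M).
\]
This is negative for every small $\delta$ once $M$ is large. Therefore $N(Q^\mu,\varepsilon)\ge1$.

\subsection{Reduction to a trace inequality}
Assumption (D) enters only through Proposition~\ref{prop-shape}. It provides $b\ge0$ such that $\psi'\ge0$ on $(0,b)$, $\psi'(b)=0$ and $\psi'<0$ on $(b,\infty)$. Normalize $\psi(b)=1$ and set $\chi:=-\psi'$ and $m:=1-\psi^2$. The same proposition states that, on $(b,\infty)$,
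\begin{equation}\label{mono}
\frac{\chi}{\psi}\quad\text{and}\quad\frac m\chi\quad\text{are non-decreasing.}
\end{equation}

We cut $\Omega_0$ along the line $x=b$. For $u\in\cD[Q^\mu]$ and almost every $y$, formula \eqref{gs2} gives
\[
\int_0^{\min\{y,b\}}(u_x^2+qu^2)\,\ud x\ge0 .
\]
Hence $N(Q^\mu,\varepsilon)$ is at most the index of the form
\begin{equation}\label{formS}
\iint_S\big(u_x^2+\mu^{-1}u_y^2+q(x)u^2\big)\,\ud x\,\ud y,\qquad S:=\{(x,y):b<x<y\}.
\end{equation}
Since $v$ is bounded on bounded subsets of $(b,\infty)$, the restrictions of functions from $C_0^\infty(\rz^2)$ are dense in the form norm. It suffices to estimate the index on them. For such $u$, the function $f(x,y):=u(x,y)/\psi(x)$ belongs to $C^1(\overline S)$ and has bounded support. By \eqref{picone} and $\psi'(b)=0$, the form \eqref{formS} equals $E(f)-T(f)$, where
\begin{align*}
E(f)&:=\iint_S\psi(x)^2\big(f_x^2+\mu^{-1}f_y^2\big)\,\ud x\,\ud y,\\
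T(f)&:=\int_b^\infty\psi(y)\chi(y)f(y,y)^2\,\ud y .
\end{align*}
It remains to show that $T(f)\le E(f)$ under $n$ linear conditions on $f$.

\subsection{Proof of the trace inequality}
We parametrize the diagonal by $t=\psi(y)\in(0,1]$, so that $|\ud t|=\chi(y)\,\ud y$, and we put
\[
G(t):=f(y,y),\qquad\gamma(t):=\int_0^tsG(s)\,\ud s,\qquad\theta(t):=\frac{\gamma(t)}{1-t^2}.
\]
These functions vanish near $t=0$, and $G$ is continuous up to $t=1$. Our first condition on $f$ is
\begin{equation}\label{cond1}
\gamma(1)=0 .
\end{equation}
It implies that $\theta$ and $(1-t^2)\theta'=tG+2t\theta$ are bounded. From
\[
tG^2=\frac{\big((1-t^2)\theta'-2t\theta\big)^2}{t}=\frac{(1-t^2)^2}{t}(\theta')^2-\big(2(1-t^2)\theta^2\big)'
\]
we obtain
\begin{equation}\label{T}
T(f)=\int_0^1tG^2\,\ud t=\int_0^1\frac{(1-t^2)^2}{t}(\theta')^2\,\ud t .
\end{equation}

Now define the stream function
\[
\Psi(x,y):=m(x)\,\theta\big(\psi(y)\big).
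\]
It has bounded support in $\overline S$, and it is Lipschitz because $0\le m(x)\le m(y)=1-t^2$ on $S$. Its boundary values are $\Psi(b,y)=0$ and $\Psi(y,y)=\gamma(\psi(y))$. Green's formula, followed by an integration by parts using \eqref{cond1}, gives
\[
\iint_S(\Psi_xf_y-\Psi_yf_x)\,\ud x\,\ud y=\int_b^\infty\gamma\big(\psi(y)\big)\frac{\ud}{\ud y}f(y,y)\,\ud y=T(f).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
T(f)^2\le E(f)\,E^*,\qquad E^*:=\iint_S\frac{\Psi_y^2+\mu\Psi_x^2}{\psi(x)^2}\,\ud x\,\ud y .
\end{equation}
So it is enough to arrange that $E^*\le T(f)$.

We have $\Psi_y=-m(x)\chi(y)\theta'(t)$ and $\Psi_x=2\psi(x)\chi(x)\theta(t)$. The two properties \eqref{mono} give
\begin{gather*}
\int_b^y\frac{m^2}{\psi^2}\,\ud x\le\frac{m(y)}{\chi(y)}\int_b^y\frac{m\chi}{\psi^2}\,\ud x
=\frac{1-t^2}{\chi(y)}\int_t^1\frac{1-s^2}{s^2}\,\ud s=\frac{(1-t^2)(1-t)^2}{t\,\chi(y)},\\
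\int_b^y4\chi^2\,\ud x\le\frac{\chi(y)}{\psi(y)}\int_b^y4\psi\chi\,\ud x=\frac{2(1-t^2)\chi(y)}{t}.
\end{gather*}
When these are inserted into $E^*$, all dependence on the potential disappears:
\[
E^*\le\int_0^1\frac{1-t^2}{t}\Big((1-t)^2(\theta')^2+2\mu\theta^2\Big)\,\ud t .
\]
Subtracting this from \eqref{T}, we find
\begin{equation}\label{diff}
\tfrac12\big(T(f)-E^*\big)\ge\int_0^1\rho^2\Big((\theta')^2-\frac{\mu\,\theta^2}{t(1-t)}\Big)\,\ud t,\qquad\rho(t):=(1-t)\sqrt{1+t}.
\end{equation}
The function $\eta:=\rho\theta=\gamma/\sqrt{1+t}$ lies in $C^1[0,1]$ and vanishes at both endpoints. One has $\rho^2(\theta')^2=(\eta')^2+(\rho''/\rho)\eta^2-(\rho\rho'\theta^2)'$ and
\[
-t(1-t)\frac{\rho''}{\rho}=\frac{t}{1+t}+\frac{t(1-t)}{4(1+t)^2}\le\frac{t}{1+t}+\frac{1-t}{2(1+t)}=\frac12 .
\]
Therefore \eqref{diff} implies
\begin{equation}\label{diff2}
\tfrac12\big(T(f)-E^*\big)\ge\int_0^1\Big((\eta')^2-\big(\mu+\tfrac12\big)\frac{\eta^2}{t(1-t)}\Big)\,\ud t .
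\end{equation}

Let $P_k$, $k\ge0$, be the orthonormal Legendre polynomials on $(0,1)$. They satisfy
\[
-\big(t(1-t)P_k'\big)'=k(k+1)P_k,\qquad\int_0^1t(1-t)P_j'P_k'\,\ud t=k(k+1)\delta_{jk}.
\]
Expand $\eta'=\sum_kc_kP_k$. Then $c_0=0$, and we impose $c_1=\dots=c_{n-1}=0$ as the remaining $n-1$ linear conditions on $f$. Termwise integration and Fatou's lemma give
\[
\eta=-t(1-t)\sum_{k\ge n}\frac{c_kP_k'}{k(k+1)},\qquad
\int_0^1\frac{\eta^2\,\ud t}{t(1-t)}\le\sum_{k\ge n}\frac{c_k^2}{k(k+1)}\le\frac{\|\eta'\|^2}{n(n+1)} .
\]
As $\mu+\frac12\le n(n+1)$, the right-hand side of \eqref{diff2} is non-negative. Now \eqref{CS} yields $T(f)\le E(f)$, and Proposition~\ref{prop-sector} is proved.

\section{Proof of Theorem~\ref{thm2}}

In this section and the next one, $\psi$ is the ground state of $h$ and $q=v-\varepsilon_0$.

\subsection{Essential spectrum and general bounds}
We use the relative and the (rescaled) center-of-mass coordinates
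\[
x=\frac{x_1-x_2}{\sqrt2},\qquad y=\frac{\mu x_1+x_2}{\sqrt2\,\mu}.
\]
They map $\rz_+^2$ onto $\Omega_\mu:=\{(x,y):-\mu y<x<y\}$. Up to a positive factor, the form of $H_\mu-\varepsilon_0$ becomes
\begin{equation}\label{formmu}
\iint_{\Omega_\mu}\big(u_x^2+\mu^{-1}u_y^2+q(|x|)u^2\big)\,\ud x\,\ud y .
\end{equation}
The part $x>0$ of this integral is the form of $Q_+^\mu-\varepsilon_0$. The map $(x,y)\mapsto(-x,\mu y)$ turns the part $x<0$ into $\mu^{-1}$ times the form of $Q_+^{1/\mu}-\varepsilon_0$.

Let $n$ be the least positive integer with $n(n+1)\ge\mu+\frac12$. Then $(n-\frac12)^2<\mu+\frac34$, so $n<\sqrt\mu+1$. By Proposition~\ref{prop-sector},
\[
N(H_\mu,\varepsilon_0)\le N(Q_+^\mu,\varepsilon_0)+N(Q_+^{1/\mu},\varepsilon_0)\le n+1<\sqrt\mu+2 .
\]
In particular, $\sigma_{\mathrm{ess}}(H_\mu)\subset[\varepsilon_0,\infty)$. For the converse inclusion one uses the Weyl sequences of \cite[Section~2.2]{EKP}, extended evenly in $x$. They are truncations of $\psi(|x|)\cos(ky)$ supported inside $\{|x|<y\}\subset\Omega_\mu$, and they show that $\varepsilon_0+k^2/\mu\in\sigma(H_\mu)$ for all $k\ge0$.

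Finally, take $u=\psi(|x|)f(y)$ with $f$ as in Subsection~\ref{sec-exist}. The function $f(\cdot/\mu)$ is of the same type as $f$. Hence both parts of \eqref{formmu} are negative for small $\delta$ and large $M$, and $N(H_\mu,\varepsilon_0)\ge1$.

\subsection{Uniqueness for comparable masses}
Let $v$ be attractive and $1\le\mu\le\frac43$. Then $v$ is bounded on bounded sets, so we may assume $u\in C_0^\infty(\rz^2)$ in \eqref{formmu}. The integral over the symmetric sector $\{|x|<y\}$ has index
\[
N(Q_+^\mu,\varepsilon_0)+N(Q_-^\mu,\varepsilon_0)=1
\]
by Proposition~\ref{prop-sector} and \eqref{odd}. The rest of $\Omega_\mu$ consists of the points $(-s,\tau s)$ with $s>0$ and $\mu^{-1}<\tau\le1$, and the area element is $s\,\ud s\,\ud\tau$. The function $\varphi_\tau(s):=u(-s,\tau s)$ satisfies
\[
(\varphi_\tau')^2\le(1+\mu\tau^2)(u_x^2+\mu^{-1}u_y^2)\le\tfrac73\,(u_x^2+\mu^{-1}u_y^2).
\]
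So the contribution of this region is at least
\[
\int_{1/\mu}^1\int_0^\infty\big(\tfrac37(\varphi_\tau')^2+q\varphi_\tau^2\big)\,s\,\ud s\,\ud\tau,
\]
which is non-negative by Proposition~\ref{prop-radial}. Hence $N(H_\mu,\varepsilon_0)=1$.

\subsection{Lower bound for large mass ratios}
Let $v$ be attractive. By Proposition~\ref{prop-shape}, we have $b=0$ and $\psi=\cos\phi$, where $\phi$ is concave and increases from $0$ to $\frac\pi2$. Take $u=\psi(|x|)\,G(\psi(y))$ with $G\in C_0^\infty(0,1)$. We apply \eqref{product} to both parts of \eqref{formmu} and discard the negative term coming from the part $x<0$. With $t=\psi(y)$, this bounds \eqref{formmu} from above by
\begin{equation}\label{lower}
\int_0^1\Big(\mu^{-1}\chi(y)\big(F(y)+F(\infty)\big)G'(t)^2-tG(t)^2\Big)\,\ud t .
\end{equation}
As $\phi'$ and $\psi/\chi$ are non-increasing,
\begin{gather*}
2\phi'(y)F(y)\le2\int_0^y\phi'\cos^2\phi\,\ud x=(\phi+\sin\phi\cos\phi)(y),\\
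\chi(y)\int_y^\infty\psi^2\,\ud x\le\psi(y)\int_y^\infty\psi\chi\,\ud x=\tfrac12\cos^3\phi(y).
\end{gather*}
Since $\chi=\phi'\sin\phi$, it follows that
\[
\chi(y)\big(F(y)+F(\infty)\big)\le\sin\phi\,(\phi+\sin\phi\cos\phi)+\tfrac12\cos^3\phi\le\frac\pi2 ,
\]
because the middle expression increases with $\phi\in[0,\frac\pi2]$. Now substitute $G(t)=t^{-1/4}Z(z)$ with $z=\frac23t^{3/2}$. Then
\[
\int_0^1tG^2\,\ud t=\int_0^{2/3}Z^2\,\ud z,\qquad\int_0^1(G')^2\,\ud t=\int_0^{2/3}\Big((Z')^2-\frac{5Z^2}{36z^2}\Big)\,\ud z .
\]
So \eqref{lower} is at most $\int_0^{2/3}\big(\frac{\pi}{2\mu}(Z')^2-Z^2\big)\,\ud z$, where $Z\in C_0^\infty(0,\frac23)$ is arbitrary. The index of this form is the number of integers $k\ge1$ with $\frac98\pi^3k^2<\mu$. As $\frac98\pi^3<36$, it is at least $\lfloor\sqrt\mu/6\rfloor$. This completes the proof of Theorem~\ref{thm2}.

\section{Proof of Theorem~\ref{thm3}}

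By \eqref{twice}, it suffices to estimate $N(Q^1_+,\varepsilon_0)$.

\subsection{The upper bound}
After a dilation we may assume $\ell(R)=1$, and we set $\ell=1$ on $(R,\infty)$. For $u\in\cD[Q_+^1]$ put
\[
\vartheta:=\min\Big\{\frac\pi2,\frac{y-x}{4\ell(x)}\Big\},\qquad u_1:=u\cos\vartheta,\qquad u_2:=u\sin\vartheta,\qquad W:=|\nabla\vartheta|^2 .
\]
Then $Q_+^1[u,u]-\varepsilon_0\|u\|^2=A_1+A_2$, where
\[
A_i:=\iint_{\Omega_0}\big(|\nabla u_i|^2+(q-W)u_i^2\big)\,\ud x\,\ud y .
\]
Both $u_1$ and $W$ vanish outside the layer $\Lambda:=\{0<y-x<2\pi\ell(x)\}$. Moreover, $W\le(\frac{\sqrt2}{4}+\frac\pi2)^2\ell^{-2}\le4\ell^{-2}$ everywhere, and $W\le\frac18$ for $x>R$.

Divide $(0,R)$ into $J:=\lceil10\int_0^R\ell^{-1}\,\ud x\rceil$ intervals $I_j=(a_j,a_{j+1})$ with $\int_{I_j}\ell^{-1}\,\ud x\le\frac1{10}$, and let $\ell_j:=\inf_{I_j}\ell$. Since $|(\log\ell)'|\le1/\ell$, we have $\ell\le e^{1/10}\ell_j$ on $I_j$. It follows that $|I_j|\le\ell_j/5$, and that the part of $\Lambda$ above $I_j$ lies in the rectangle
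\[
\Pi_j:=I_j\times(a_j,a_j+8\ell_j).
\]

We start with $A_1$. The region $x>R$ gives a non-negative contribution. In terms of $U(x,s):=u_1(x,x+s)$, the contribution of $x\in I_j$ is at least
\[
\frac13\iint_{I_j\times(0,8\ell_j)}\big(|\nabla U|^2-15\ell_j^{-2}U^2\big)\,\ud x\,\ud s .
\]
The Neumann Laplacian on this rectangle has ten eigenvalues below $15\ell_j^{-2}$. So the index of $A_1$ is at most $10J$.

The function $u_2$ vanishes on the diagonal. Extend $u_2$ and $W$ by zero to $\rz_+^2$ and write $u_2=\psi(x)f$. By \eqref{gs1},
\begin{multline}\label{A2}
A_2\ge\sum_j\iint_{\Pi_j}\psi^2\big(|\nabla f|^2-4\ell_j^{-2}f^2\big)\,\ud x\,\ud y\\
+\iint_{(R,\infty)^2}\psi^2\big(|\nabla f|^2-\tfrac18\eins_\Lambda f^2\big)\,\ud x\,\ud y .
\end{multline}
Let $\varphi_k(x)$, $k\ge0$, be the coefficients of $u_2(x,\cdot)$ in the orthonormal cosine basis on $(a_j,a_j+8\ell_j)$. The integral over $\Pi_j$ equals
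\[
\sum_{k\ge0}\int_{I_j}\Big(\psi^2\big((\varphi_k/\psi)'\big)^2+\big((\pi k/8)^2-4\big)\ell_j^{-2}\varphi_k^2\Big)\,\ud x .
\]
The terms with $k\ge6$ are non-negative. If $\varphi_k$ vanishes at both ends of $I_j$, then \eqref{gs1} applied to $\varphi_k\eins_{I_j}$ shows that the $k$th term is at least $(25\pi^2-5)\ell_j^{-2}\int_{I_j}\varphi_k^2\,\ud x\ge0$. Hence each $\Pi_j$ contributes at most $12$ to the index.

For the last integral in \eqref{A2}, set
\[
M:=\int_R^\infty\psi^2\,\ud x,\qquad g(y):=\frac1M\int_R^\infty\psi(x)^2f(x,y)\,\ud x .
\]
Then $\int_R^\infty\psi^2f_y^2\,\ud x\ge M(g')^2$. We apply \eqref{gs1} to $(f(\cdot,y)-f(R,y))\psi\eins_{(R,\infty)}$ and use that $q\ge1$ on $(R,\infty)$. For almost every $y$, this gives
\[
\int_R^\infty\psi^2f_x^2\,\ud x\ge\int_R^\infty\psi^2\big(f-f(R,y)\big)^2\,\ud x\ge\int_R^\infty\psi^2\big(f-g(y)\big)^2\,\ud x .
\]
On $(R,\infty)$ we have $\psi''\ge\psi$. So the square-integrable function $e^{-x}(\psi'+\psi)$ is non-decreasing there, and hence non-positive. Thus $\psi(x+s)\le e^{-s}\psi(x)$ for $x\ge R$ and $s\ge0$, and
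\[
\int_R^\infty\eins_\Lambda\psi^2\,\ud x\le\int_{\max\{R,\,y-2\pi\}}^\infty\psi^2\,\ud x\le Me^{4\pi-2(y-R)} .
\]
Since $f^2\le2(f-g)^2+2g^2$, the last integral in \eqref{A2} is at least
\[
M\int_R^\infty\big((g')^2-e^{4\pi-2(y-R)}g^2\big)\,\ud y .
\]
By Bargmann's estimate, this form on $H^1(R,\infty)$ has a finite index $C_0$, which is an absolute constant. Altogether $N(Q^1_+,\varepsilon_0)\le22J+C_0$, and \eqref{general} follows.

\subsection{Single wells with many bound states}
For $L\ge5$, write $z:=L+1-x$ and define
\[
v_L(x):=\begin{cases}-\dfrac1{4z^2},&0<x\le L,\\[2mm]5,&x>L.\end{cases}
\]
Expanding the inequality $\int_0^L\big(\varphi'+\frac{\varphi}{2z}\big)^2\,\ud x\ge0$ gives
\[
\int_0^L\big((\varphi')^2+v_L\varphi^2\big)\,\ud x\ge-\tfrac12\varphi(L)^2,
\]
while the corresponding integral over $(L,\infty)$ is at least $\varphi(L)^2$. Together with the test function $\cos(\frac{\pi x}{2L})\eins_{(0,L)}$, this shows that $0\le\varepsilon_0\le\pi^2/(4L^2)$. So (A)--(C) hold. The choice $R=L$, $\ell=z/2$ is admissible in \eqref{general}, and $\int_0^R\ell^{-1}\,\ud x=2\log(L+1)$.

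For the lower bound we need a Lipschitz function $\Theta$, vanishing for $\alpha\le\alpha_0$ with some $\alpha_0\in(0,\frac\pi4)$, such that
\[
I(\Theta):=\int_0^{3\pi/4}\Big(\Theta'(\alpha)^2-\frac{\Theta(\alpha)^2}{4\sin^2\alpha}\Big)\,\ud\alpha<0 .
\]
The function $\Theta_0:=\sqrt{\sin(\alpha/2)}$ satisfies
\[
(\Theta_0')^2-\frac{\Theta_0^2}{4\sin^2\alpha}=-\frac{\sin(\alpha/2)}{16}\Big(1+\frac1{\cos^2(\alpha/2)}\Big),\qquad\Theta_0\Theta_0'=\frac{\cos(\alpha/2)}4 .
\]
Let $\zeta_\delta$ be $0$ for $\alpha\le\delta^2$, $1$ for $\alpha\ge\delta$, and affine in $\log\alpha$ in between. As $\delta\to0$, one has $\int\Theta_0^2(\zeta_\delta')^2\,\ud\alpha\to0$ and $\int\Theta_0\Theta_0'(\zeta_\delta^2)'\,\ud\alpha\to\frac14$. Therefore
\[
\lim_{\delta\to0}I(\Theta_0\zeta_\delta)=\frac14-\frac18\Big(\frac1c-c\Big),\qquad c:=\cos\frac{3\pi}8=\sin\frac\pi8 .
\]
Since $c<\tan\frac\pi8=\sqrt2-1$, we have $c^{-1}-c>2$, and the limit is negative. We fix $\Theta=\Theta_0\zeta_\delta$ with a small $\delta$ independent of $L$.

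Introduce polar coordinates around the point $(L+1,L+1)$ of the diagonal,
\[
x=L+1-e^s\sin\alpha,\qquad y=L+1+e^s\cos\alpha .
\]
The half-plane $y>x$ corresponds to $-\frac\pi4<\alpha<\frac{3\pi}4$. Let $u=\Theta(\alpha)B(s)$ with $B\in C_0^\infty(-\log\sin\alpha_0,\log L)$. On the support of $u$ one has $1\le z=e^s\sin\alpha\le L$. Hence
\[
Q^1_+[u,u]-\varepsilon_0\|u\|^2\le Q^1_+[u,u]=\|\Theta\|^2_{L^2(0,3\pi/4)}\int(B')^2\,\ud s+I(\Theta)\int B^2\,\ud s .
\]
As $I(\Theta)<0$, the index of the right-hand side grows like a positive multiple of $\log L$.

\subsection{Repulsive tails with many bound states}
For $L>1$ put $k:=1/(4L)$, and let $\omega\in(0,\frac\pi4)$ solve $\omega\tan\omega=k+\frac14$. Define
\begin{align*}
\widetilde v_L(x)&:=-\omega^2,&\psi(x)&:=\frac{\cos\omega x}{\cos\omega}&&\text{for }x<1,\\
\widetilde v_L(x)&:=\Big(k+\frac1{4x}\Big)^2+\frac1{4x^2},&\psi(x)&:=x^{-1/4}e^{-k(x-1)}&&\text{for }x\ge1 .
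\end{align*}
Then $\psi$ is positive and $C^1$, with $\psi'(0)=0$ and $\psi''=\widetilde v_L\psi$. So it is the ground state of $h$, and $\varepsilon_0=0<k^2=v_\infty$. With $K=R_0=1$, the right-hand side of \eqref{general2} is $O(\log L)$.

For $1<y<L$ one has $F(y)\le2\sqrt y$ and
\[
-\psi(y)\psi'(y)\ge\tfrac14e^{-1/2}y^{-3/2}\ge\tfrac3{20}\,y^{-3/2}.
\]
Insert $f(y)=y^{1/4}B(\log y)$, with $B\in C_0^\infty(0,\log L)$, into \eqref{product} with $\mu=1$. The result is at most
\[
\int\Big(2\big(B'+\tfrac14B\big)^2-\tfrac3{20}B^2\Big)\,\ud s=\int\Big(2(B')^2-\tfrac1{40}B^2\Big)\,\ud s .
\]
The index of this form again grows like a positive multiple of $\log L$. This completes the proof of Theorem~\ref{thm3}.

\appendix
\section{Some properties of one-dimensional ground states}\label{app}

We consider either the operator $h$ with $\varepsilon=\varepsilon_0$, or the operator $h_0$ with $\varepsilon=\varepsilon_*$, and we assume $\varepsilon<v_\infty$. As before, $q=v-\varepsilon$. By \cite[Appendix~A]{EKP}, $\varepsilon$ is a simple eigenvalue with a strictly positive eigenfunction $\psi\in H^1(\rz_+)\cap C^1(\rz_+)$. Its derivative is locally absolutely continuous, and $\psi''=q\psi$.

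We speak of the \emph{regular case} if the operator is $h$ and $v\in L^1(0,1)$. Then $\psi\in C^1[0,\infty)$, $\psi'(0)=0$ and $\psi(0)>0$. In all other cases, every function in the form domain vanishes at $0$.

We begin with the classical ground state representation, which rests on the pointwise identity
\begin{equation}\label{picone}
(\varphi')^2+q\varphi^2=\psi^2\big((\varphi/\psi)'\big)^2+\Big(\frac{\psi'}{\psi}\,\varphi^2\Big)' .
\end{equation}

\begin{prop}\label{prop-gs}
For every $\varphi$ in the form domain and every $y>0$,
\begin{align}
\int_0^\infty\big((\varphi')^2+q\varphi^2\big)\,\ud x&=\int_0^\infty\psi^2\big((\varphi/\psi)'\big)^2\,\ud x,\label{gs1}\\
\int_0^y\big((\varphi')^2+q\varphi^2\big)\,\ud x&=\int_0^y\psi^2\big((\varphi/\psi)'\big)^2\,\ud x+\frac{\psi'(y)}{\psi(y)}\,\varphi(y)^2 .\label{gs2}
\end{align}
\end{prop}

\begin{proof}
The functions $\varphi_\delta:=(|\varphi|-\delta)_+\sgn\varphi$ converge to $\varphi$ in the form norm as $\delta\to0^+$. They have bounded support and, except in the regular case, they vanish near $0$. For these functions and their differences, both formulas follow by integrating \eqref{picone}. In particular, $\psi(\varphi_\delta/\psi)'$ is a Cauchy family in $L^2(\rz_+)$. Its limit is $\psi(\varphi/\psi)'$ by local convergence, so we can let $\delta\to0^+$.
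\end{proof}

\begin{prop}\label{prop-shape}
Assume \textup{(D)}. There is $b\ge0$ such that $\psi\in C^1[b,\infty)$,
\[
\psi'\ge0\text{ on }(0,b),\qquad\psi'(b)=0,\qquad\psi'<0\text{ on }(b,\infty),
\]
and $v$ is bounded on bounded subsets of $(b,\infty)$. Normalize $\psi(b)=1$, and put $\chi:=-\psi'$, $m:=1-\psi^2$ and $\phi:=\arccos\psi$ on $[b,\infty)$. Then $\chi/\psi$ and $m/\chi$ are non-decreasing on $(b,\infty)$. If $v$ is attractive and the operator is $h$, then $b=0$ and $\phi'$ is bounded and non-increasing.
\end{prop}

\begin{proof}
By (D), the set $\{q<0\}$ is an interval. It has positive length because $\int((\psi')^2+q\psi^2)\,\ud x=0$, and it is bounded because $\varepsilon<v_\infty$. Its endpoints satisfy $a_1\le r\le a_2$.

On $(0,a_1)$ the function $\psi$ is convex, with $\psi(0)=0$ or $\psi'(0)=0$, so $\psi'\ge0$ there. On $(a_1,a_2)$ the derivative $\psi'$ is strictly decreasing. On $[a_2,\infty)$ the function $\psi$ is convex, positive and tends to zero, so $\psi'<0$ there and $\psi'(\infty)=0$. Hence $b:=\inf\{x>0:\psi'(x)<0\}$ lies in $[a_1,a_2)$, and $\psi'<0$ on $(b,\infty)$. If $b>0$, the remaining assertions about $b$ are clear. If $b=0$, then $\psi(0)>0$, so we are in the regular case, and $v$ is bounded near $0$ because $a_1=0$.

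Next, $(\chi/\psi)'=(\chi/\psi)^2-q$, which is positive on $(b,a_2)$. For $x>a_2$, the monotonicity of $q$ gives
\[
\chi(x)^2=2\int_x^\infty q\psi\chi\,\ud\xi\ge q(x)\psi(x)^2 .
\]
So $\chi/\psi$ is non-decreasing.

Put $p:=-q$. Then $\chi'=p\psi$ and $m'=2\psi\chi$, whence
\begin{equation}\label{mean}
\chi(x)^2=\int_b^xp\,m'\,\ud\xi,\qquad\phi'(x)^2=\frac{\chi(x)^2}{m(x)}=\frac1{m(x)}\int_b^xp\,m'\,\ud\xi .
\end{equation}
Thus $\phi'(x)^2$ is the mean of $p$ over $(b,x)$ with respect to the weight $m'$. If $v$ is attractive and the operator is $h$, then we are in the regular case with $a_1=0$, so $b=0$. Moreover, $p$ is then non-increasing and bounded from above, and the last assertion follows.

Since $(m/\chi)'=\psi\chi^{-2}(2\chi^2-pm)$, it remains to prove that
\begin{equation}\label{key}
2\chi(x)^2\ge p(x)m(x)\qquad\text{for }x>b .
\end{equation}

Let first $b<x\le r$. On $(b,x]$ the function $p$ is non-negative, concave and non-decreasing. Hence $p(\xi)\ge p(x)(\xi-b)/(x-b)$ there. Inserting this into \eqref{mean} and integrating by parts, we get
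\[
\chi(x)^2\ge p(x)\Big(m(x)-\frac1{x-b}\int_b^xm\,\ud\xi\Big).
\]
By \eqref{mean}, $\phi$ is convex on $[b,x]$. As $\phi(b)=0$ and $m=\sin^2\phi$, we obtain, with $\beta:=\phi(x)\in(0,\frac\pi2)$,
\[
\frac1{x-b}\int_b^xm\,\ud\xi\le\int_0^1\sin^2(\tau\beta)\,\ud\tau=\frac12\Big(1-\frac{\tan\beta}{\beta}\cos^2\beta\Big)\le\frac{m(x)}2 .
\]
This proves \eqref{key} for $x\le r$.

Now let $x>x_0:=\max\{b,r\}$. We may assume $p(x)>0$. One has $2\chi(x_0)^2\ge p(x)m(x_0)$. Indeed, both sides vanish if $x_0=b$, and otherwise this follows from \eqref{key} at $r$ and $p(r)\ge p(x)$. Since $p\ge p(x)$ on $(x_0,x)$, formula \eqref{mean} gives
\[
2\chi(x)^2\ge p(x)m(x_0)+2p(x)\big(m(x)-m(x_0)\big)\ge p(x)m(x).\qedhere
\]
\end{proof}

In the last two propositions, $v$ is attractive, $\psi$ is the ground state of $h$, and $q=v-\varepsilon_0$.

\begin{prop}\label{prop-odd}
If $y>0$, $\varphi\in H^1(0,y)$ and $\varphi(0)=0$, then
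\[
\int_0^y\big((\varphi')^2+q\varphi^2\big)\,\ud x\ge0 .
\]
\end{prop}

\begin{proof}
Discarding the part of the interval where $q\ge0$, we may assume that $p=-q$ is positive on $(0,y)$. The function $\Phi(x):=\int_0^x|\varphi'|\,\ud\xi\ge|\varphi(x)|$ is non-decreasing, while $p$ is non-increasing. Therefore
\[
\big(p(x)-p(y-x)\big)\big(\Phi(y-x)^2-\Phi(x)^2\big)\ge0 .
\]
Integrating this inequality, we obtain
\[
\int_0^yp\varphi^2\,\ud x\le\int_0^yp\Phi^2\,\ud x\le\int_0^yp(x)\Phi(y-x)^2\,\ud x\le\int_0^y(\varphi')^2\,\ud x .
\]
The last step is the bound $h\ge\varepsilon_0$, tested on $\Phi(y-\cdot)$ extended by zero.
\end{proof}

\begin{prop}\label{prop-radial}
For every $\varphi\in C^1[0,\infty)$ with bounded support,
\[
\int_0^\infty\big(\tfrac37(\varphi')^2+q\varphi^2\big)\,x\,\ud x\ge0 .
\]
\end{prop}

\begin{proof}
Let $\nu:=\sqrt{7/3}$. Then $\nu\pi/2<2.4$, which is smaller than the first zero $2.4048\ldots$ of the Bessel function $J_0$. So $w(s):=J_1(\nu s)/(\nu J_0(\nu s))$ is smooth on $[0,\frac\pi2]$, vanishes at $0$, is positive for $s>0$, and solves
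\[
w'+\frac ws-\frac73\,w^2=1 .
\]
This equation shows that $sw$ is increasing and that
\[
(\arctan w-s)'=\frac{w\,\big(\frac43sw-1\big)}{s(1+w^2)} .
\]
The right-hand side can change sign only from negative to positive. As $\arctan w-s$ is non-positive at $0$ and at $\frac\pi2$, it is non-positive in between. Thus $w(s)\le\tan s$.

By Proposition~\ref{prop-shape}, $\psi=\cos\phi$ with $\phi(0)=0$, $\phi'>0$ bounded, and $\phi''\le0$. In particular, $1/x\ge\phi'/\phi$. The function $X:=\phi'w(\phi)$ is bounded and locally absolutely continuous on $\rz_+$, and
\begin{align*}
X'+\frac Xx-\frac73X^2&\ge\phi''w(\phi)+(\phi')^2\Big(w'(\phi)+\frac{w(\phi)}{\phi}-\frac73\,w(\phi)^2\Big)\\
&\ge\phi''\tan\phi+(\phi')^2=-\frac{\psi''}{\psi}=-q .
\end{align*}
For $\delta>0$, an integration by parts now gives
\[
0\le\frac37\int_\delta^\infty\Big(\varphi'+\frac73X\varphi\Big)^2x\,\ud x\le\int_\delta^\infty\big(\tfrac37(\varphi')^2+q\varphi^2\big)\,x\,\ud x-\delta X(\delta)\varphi(\delta)^2 ,
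\]
and the claim follows as $\delta\to0^+$.
\end{proof}

\end{document}
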